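\documentclass[11pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{\large {\bf Lie's theorem for varieties of Lie algebras.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\AN}{\mathfrak{A}\mathfrak{N}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathfrak V$ be a variety of Lie algebras over a field of characteristic zero which does not contain Volichenko's variety $\AN$. We prove that there is a number $k$, depending only on $\mathfrak V$, such that the derived ideal $L^{(k)}$ of every solvable algebra $L\in\mathfrak V$ is nilpotent. For the standard Lie identity of degree $2n+3$ one can take $k=2n$. For the variety generated by the Lie algebra $W_n$ of vector fields in $n$ variables, the least possible $k$ is $2n$ or $2n+1$. The case $n=1$ is the conjecture of Tulenbaev, Umirbaev and Zhelyabin \cite{TUZ}, recently proved by Ismailov and Mashurov \cite{IM}.
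\end{abstract}

\section*{Introduction}

By Lie's theorem, a finite dimensional solvable Lie algebra of characteristic zero has nilpotent commutator ideal. There is no such statement for arbitrary solvable Lie algebras, and one may ask which identities can replace the finiteness of dimension. Put $L^{(0)}=L$ and $L^{(k+1)}=[L^{(k)},L^{(k)}]$. The problem is to decide, for a variety $\mathfrak V$, whether there is a number $k$ such that $L^{(k)}$ is nilpotent for all solvable $L\in\mathfrak V$, whatever their derived length.

For the variety generated by $sl_2$ one can take $k=1$, by a theorem of Razmyslov \cite{Raz}. The first infinite dimensional case is the Lie algebra $W_1$, where $W_n$ denotes the algebra of derivations of the polynomial ring in $n$ variables. Mishchenko \cite{Mish} showed that $k=1$ fails for $\mathrm{var}(W_1)$. Tulenbaev, Umirbaev and Zhelyabin \cite[Conjecture 3]{TUZ} conjectured that $k=2$ works. Ismailov and Mashurov \cite{IM} proved this for all Lie algebras with the standard identity of degree five. That identity is now known to define $\mathrm{var}(W_1)$ \cite{DPWZ}. The proof in \cite{IM} uses a commutative algebra of operators, found by Razmyslov, which is particular to degree five. It is also observed in \cite{IM} that $k=2$ fails for $W_n$ when $n\ge 2$.

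This leaves the question whether any $k$ exists for $W_n$, $n\ge2$, or for the higher standard identities. Solvable \emph{subalgebras} of $W_n$ have derived length at most $2n$ \cite{MP}, \cite{MR}. This does not answer the question, since the nilpotent algebras in $\mathrm{var}(W_n)$ already have unbounded derived length.

We give a positive answer in a wider setting. Let $\AN$ be the variety defined by
\[[[[x_1,x_2],x_3],[[x_4,x_5],x_6]]=0.\]
We prove that $k$ exists for every variety which does not contain $\AN$ (Theorem \ref{general}). The codimensions of $\AN$ grow faster than any exponential function \cite{Vol}, so this covers all varieties of exponential growth. For the standard identity of degree $2n+3$ we obtain $k=2n$ (Theorem \ref{standard}), which includes the nilpotency theorem of \cite{IM}. For $\mathrm{var}(W_n)$ we obtain $k=2n+1$ and show that $2n-1$ is too small (Theorem \ref{witt}). For $n\ge2$ we do not decide between $2n$ and $2n+1$. The bound $2n+1$ comes from a theorem on arbitrary matrix differential operators of bounded order, where it is exact (Theorem \ref{reps}, Example \ref{triang}).

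The proof has two steps. The first uses Kemer's passage from alternating variables to odd ones \cite{Kem}. It reduces the nilpotency of an ideal to the nilpotency of single elements in superalgebras. The commutative statement behind this step is due to Snowden \cite{Sn}, and we include a direct proof of the case we need. The second step follows the induction on abelian ideals in the orbit method of Kirillov and Dixmier \cite{Kir}, \cite{Dix}. Each stage of the induction splits off a Heisenberg algebra which inherits the identities of the original representation. The identities therefore bound the total size of all stages, although the Lie algebra may be infinite dimensional.

Section 1 introduces pairs, weak identities and Heisenberg pairs. Sections 2 and 3 contain the two steps just described. They are combined in Section 4 into a theorem on representations. Section 5 contains the results on varieties, examples and two conjectures.

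Throughout, $F$ is a field of characteristic zero, and all other fields are extensions of $F$. Subspaces, subalgebras, ideals and modules of superalgebras are graded, and $[a,b]$ is the supercommutator. We put $L^{(j)}=L$ for $j<0$. For general facts on identities we refer to \cite{Baht}, \cite{GZ}.

\section{Pairs and weak identities.}

\begin{definition}
A pair over a field $K$ is a couple $\cP=(A,L)$, where $A\ne0$ is an associative unital $K$-superalgebra and $L\subseteq A$ is a subspace closed under the supercommutator. A multilinear polynomial
$w=\sum_{\sigma\in S_m}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)}$, $\alpha_\sigma\in K$,
is a weak identity of $\cP$ if
\[\sum_{\sigma\in S_m}\pm\,\alpha_\sigma a_{\sigma(1)}\cdots a_{\sigma(m)}=0\]
for all homogeneous $a_i\in L$. The sign is that of the permutation induced on the odd elements among the $a_i$.
\end{definition}

A representation of an ordinary Lie algebra gives a pair with zero odd part. For such pairs we may also use identities which are not multilinear, since they are equivalent to their linearizations.

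Let $\cQ$ be a pair over an extension of $K$. We write $\cQ\preceq\cP$ if $\cQ$ satisfies all weak identities of $\cP$. This relation is transitive. It holds when $\cQ$ is a subpair, a homomorphic image or a scalar extension of $\cP$. It also holds for the pair $(A,ZL)$ regarded over a field $Z\supseteq K$ of even central elements of $A$.

The tensor product of two pairs over the same field is
\[(A_1,L_1)\otimes(A_2,L_2)=(A_1\otimes A_2,\ L_1\otimes1+1\otimes L_2),\]
with the graded tensor product of superalgebras. We extend scalars in a factor without comment when this is needed.

\begin{lemma}\label{tensor}
If $\cQ\preceq\cP$, then $\cP_0\otimes\cQ\preceq\cP_0\otimes\cP$.
\end{lemma}
\noindent {\bf Proof.}
For a set $T$ of variables, let $V_T$ be the space of multilinear polynomials in $T$, with $V_\emptyset=K$. Let $V_T(\cP)$ be the subspace of weak identities of $\cP$. Given a partition $T\cup T'$ of the variables of $w$, split every monomial of $w$ into its subwords in $T$ and in $T'$. This gives a tensor $w_{T,T'}\in V_T\otimes V_{T'}$.

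Evaluate the variables of $T$ in the first factor and those of $T'$ in the second. The value of $w$ is, up to sign, the value of $w_{T,T'}$. Hence $w$ is a weak identity of $\cP_0\otimes\cP$ if and only if
\[w_{T,T'}\in V_T(\cP_0)\otimes V_{T'}+V_T\otimes V_{T'}(\cP)\]
for all partitions. This condition persists when $\cP$ is replaced by $\cQ$.
\hfill $\Box$
\medskip

By a \emph{symplectic superspace} we mean a finite dimensional superspace $E$ over an algebraically closed field $K$, with a non-degenerate even form $\langle\ ,\ \rangle$. The form is skew-symmetric on the even part and symmetric on the odd part. Let $D(E)$ be the Weyl--Clifford superalgebra, generated by $E$ with relations $[e,e']=\langle e,e'\rangle1$. The \emph{Heisenberg pair} of $E$ is
\[\cH(E)=(D(E),K1+E).\]
For an orthogonal sum we have $\cH(E\oplus E')=\cH(E)\otimes\cH(E')$.

The superalgebra $D(E)$ is central simple: it has no proper non-zero graded ideals, and its supercenter is $K$. We use two standard properties of such superalgebras. They remain central simple under extension of scalars. If a central simple $D$ and a subalgebra $B$ supercommute in a superalgebra with the same unit, then the multiplication map is injective on $D\otimes B$.

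When $E$ is purely even of dimension $2r$, we write $\cH_r$ for $\cH(E)$. This is the Weyl algebra acting on $K[t_1,\dots,t_r]$, together with the span of $1,t_i,\partial_i$. It is defined over $F$. Let $\mathrm{st}_m=\sum_{\sigma\in S_m}(-1)^\sigma x_{\sigma(1)}\cdots x_{\sigma(m)}$. Let $\mathcal N$ be the ideal of the free associative algebra generated by all Lie commutators of length at least three in the variables.

\begin{lemma}\label{heis}
(a) If $\cH(E)$ has a multilinear weak identity $w\notin\mathcal N$ of degree $m$, then $\dim E<m$.

(b) If $\cH(E)$ satisfies some $\mathrm{st}_m$, then $E$ is purely even.
\end{lemma}
\noindent {\bf Proof.}
(a) The multilinear elements of $\mathcal N$ vanish on $\cH(E)$. Modulo $\mathcal N$, write $w$ as a linear combination of products
\[x_{i_1}\cdots x_{i_a}[x_{j_1},x_{k_1}]\cdots[x_{j_b},x_{k_b}],\qquad
i_1<\dots<i_a,\quad j_1<\dots<j_b,\quad j_s<k_s.\]
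Choose a product with non-zero coefficient and maximal $a$. Suppose that $\dim E\ge m\ge2b$. Then $E$ contains $b$ mutually orthogonal couples of homogeneous vectors $e_s,e'_s$ with $\langle e_s,e_s'\rangle=1$. Put $x_{i_1}=\dots=x_{i_a}=1$, $x_{j_s}=e_s$ and $x_{k_s}=e'_s$. Only the chosen product has a non-zero value, a contradiction.

(b) Otherwise there is an odd $e\in E$ with $e^2=1$. The value of $\mathrm{st}_m$ at $e,\dots,e$ is $m!\,e^m\ne0$.
\hfill $\Box$

\section{Nilpotent elements and nilpotent ideals.}

Let $\Sigma$ be a set of multilinear polynomials over $F$. Take the free associative superalgebra on countably many even and countably many odd variables. Let $\mathcal A(\Sigma)$ be its quotient by the ideal generated by the values of $\Sigma$ on homogeneous Lie elements. Its component of degree $N$ is $\mathcal A_N\otimes_{FS_N}V^{\otimes N}$. Here $\mathcal A_N$ is the multilinear component in $N$ even variables, $V$ is the span of all variables, and $S_N$ acts on $V^{\otimes N}$ by the sign rule.

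This description gives Kemer's correspondence \cite{Kem}. We may change the parities of variables in which a polynomial is linear, adjusting the signs of its monomials. The new polynomial vanishes in $\mathcal A(\Sigma)$ if and only if the old one does. A set of alternating even variables becomes a set of symmetric odd variables. Consequently, a non-zero multilinear dependence on $\ell$ even variables which is symmetric or alternating gives a non-zero element of degree $\ell$ in one new variable. The new variable is even in the first case and odd in the second.

Let $\delta_j$ be the multilinear Lie monomial of degree $2^j$ whose values span $L^{(j)}$.

\begin{lemma}\label{nil}
Let $k\ge0$. Suppose that whenever a pair $(A,L)$ satisfies $\Sigma$ and $L^{(j+1)}=0$ for some $j\ge k$, all even elements of $L^{(j)}$ are nilpotent. Then for every $d$ there is $c$ with the following property. In any pair $(A,L)$ which satisfies $\Sigma$ and has $L^{(d)}=0$, every product of $c$ elements of $L^{(k)}$ is zero.
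\end{lemma}
\noindent {\bf Proof.}
We use induction on $d$. The case $d\le k$ is trivial. Let $d>k$, $g=\delta_{d-1}$ and $q=\deg g$. We work in $\mathcal A=\mathcal A(\Sigma\cup\{\delta_d\})$, and may assume $\mathcal A\ne0$. The values of $g$ on Lie elements supercommute. The even values are nilpotent by hypothesis, and the odd ones have square zero.

Let $Z$ be a finite set of variables. A \emph{$(Z,i)$-factor} is an element $g(v_1,\dots,v_q)$, where the $v_s$ are variables and at most $i$ places are occupied by variables outside $Z$. Repetitions are allowed. We claim that there is a number $N(Z,i)$ such that every product of that many $(Z,i)$-factors is zero.

We prove the claim by induction on $i$, for all $Z$ at once. For $i=0$ there are finitely many factors, and they are nilpotent and supercommute. Let $i>0$. By supercommutativity and induction, it is enough to treat products in which every factor has exactly $i$ places outside $Z$.

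Let $P$ be the span of the products of $N$ such factors whose outside places are filled, in any order, by distinct even variables $x_1,\dots,x_{iN}$. This is an $S_{iN}$-module. Every Young diagram with $iN$ boxes has a row or a column of length $\ell\ge\sqrt N$. So if $P\ne0$, it contains a non-zero element symmetric or alternating in $\ell$ variables. This gives a non-zero element of degree $\ell$ in a new even or odd variable $z$.

Every product occurring in this element has at least $\ell/q$ factors which contain $z$. They are $(Z\cup\{z\},i-1)$-factors. For large $N$ all these products vanish by induction, a contradiction. Hence $P=0$. Changing parities and identifying variables, we obtain the claim.

Take $Z=\emptyset$ and $i=q$, and put $N=N(\emptyset,q)$. Let $(A,L)$ be a pair as in the statement, where we may assume that $L$ generates $A$. For $I=L^{(d-1)}$ the claim gives $I^N=0$. Since $[L,I]\subseteq I$, we have $AI=IA$ and $(IA)^N=0$. The induction hypothesis for $A/IA$ gives a number $c'$, depending only on $\Sigma$, $k$ and $d$, with $(L^{(k)})^{c'}\subseteq IA$. We can take $c=c'N$.
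\hfill $\Box$

\section{Abelian ideals and Heisenberg pairs.}

We first need common eigenvectors for an abelian ideal. They exist after a change of the module and of the field.

\begin{lemma}\label{eigen}
Let $C$ be a supercommutative unital subalgebra of a $K$-superalgebra $A$, and let $z\in C$ be even and not nilpotent. Then there are an algebraically closed field $K'\supseteq K$, a homomorphism $\varphi:C\to K'$ with $\varphi(z)\ne0$, and an $A\otimes K'$-module generated by an even vector $v\ne0$ such that $cv=\varphi(c)v$ for all $c\in C$.
\end{lemma}
\noindent {\bf Proof.}
Choose a minimal prime ideal $\mathfrak p_0$ of $C_{\bar0}$ which does not contain $z$, and put $S=C_{\bar0}\setminus\mathfrak p_0$. Products of odd elements are nilpotent, so $\mathfrak p=\mathfrak p_0+C_{\bar1}$ is an ideal of $C$. Let $K'$ be the algebraic closure of the fraction field of $C/\mathfrak p$, and let $\varphi$ be the natural map. It is enough to show that $v=1\otimes1$ is non-zero in $A\otimes_CK'$.

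Otherwise some $s\in S$ has the form $s=\sum a_ip_i$, with $a_i\in A$ and finitely many homogeneous $p_i\in\mathfrak p$. In the non-zero ring $S^{-1}C$ the $p_i$ are nilpotent and supercommute. So there is a monomial $u$ in the $p_i$, possibly empty, which is non-zero in $S^{-1}C$ and is annihilated there by all $p_i$. Multiplying $u$ by an element of $S$, we may assume that $p_iu=0$ in $C$ for all $i$. Then $su=0$. This is impossible, since $s$ is invertible in $S^{-1}C$.
\hfill $\Box$
\medskip

The even part of the next lemma is the familiar bound for solvable algebras of vector fields (compare \cite{MP}, \cite{MR}).

\begin{lemma}\label{codim}
Let $L$ be a solvable Lie superalgebra over an algebraically closed field, and let $H$ be a subalgebra of finite codimension $r$. Then $L^{(2r^2)}\subseteq H$. If $L/H$ is purely even, then $L^{(2r)}\subseteq H$.
\end{lemma}
\noindent {\bf Proof.}
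If $H\subseteq M\subseteq L$, $L^{(a)}\subseteq M$ and $M^{(b)}\subseteq H$, then $L^{(a+b)}\subseteq H$. So by induction on $r$ we may assume that $H$ is maximal. Passing to a quotient, we may also assume that $H$ contains no non-zero ideal of $L$.

Let $B$ be a non-zero abelian ideal of $L$. Then $L=B+H$. The centralizer of $B$ in $H$ is an ideal of $L$, so it is zero. Hence $B\cap H=0$, $\dim B=r$, and $H$ embeds in $gl(B)$. Thus $\dim L\le r+r^2\le2r^2$, which gives the first assertion. If $B$ is even, then so is $H$. The $H$-module $B$ is irreducible because $H$ is maximal. Lie's theorem then gives $r=1$, and $L^{(2)}=0$.
\hfill $\Box$
\medskip

Now let $(A,L)$ be a pair over an algebraically closed field $K$, and let $I$ be an abelian ideal of $L$. Let $M$ be an $A$-module and $\varphi:I\to K$ a non-zero even linear function such that
\[M_0=\{v\in M\mid uv=\varphi(u)v\ \mbox{ for all } u\in I\}\ne0.\]
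Put $I_0=\ker\varphi$, and consider the subalgebras
\begin{equation}\label{HG}
H=\{x\in L\mid[x,I_0]\subseteq I_0\},\qquad G=\{x\in L\mid[x,I]\subseteq I_0\}.
\end{equation}
Then $G$ is the kernel of the action of $H$ on the line $I/I_0$. Hence $[H,H]\subseteq G$, and $G=H$ if $1\in I$.

Let $J$ be the largest ideal of $L$ contained in $G$. It contains $I$. The algebra $G$ preserves $M_0$. Denote by $\cP_\varphi$ the pair formed by $\mathrm{End}\,M_0$ and the image of $J$. This image contains the scalars, because $\varphi\ne0$.

\begin{lemma}\label{contract}
Let $X$ be a finite dimensional subspace of $L$ with $X\cap H=0$, and let $E=X\oplus X^*$ carry the natural symplectic form. Then $\cH(E)\otimes\cP_\varphi\preceq(A,L)$.
\end{lemma}
\noindent {\bf Proof.}
Let $x_1,\dots,x_r$ be a homogeneous basis of $X$. By the definition of $H$, the functions $u\mapsto\varphi([u,x_j])$ are linearly independent on $I_0$. Choose homogeneous $c_1,\dots,c_r\in I_0$ with $\varphi([c_i,x_j])=\delta_{ij}$.

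Put $M_{-1}=0$. Let $M_k$ consist of the vectors annihilated by every product of $k+1$ operators $u-\varphi(u)$, $u\in I$. For homogeneous $u\in I$ and $x\in L$ we have
\[(u-\varphi(u))xv=\pm\,x(u-\varphi(u))v+[u,x]v.\]
Induction on $k$ now gives
\[LM_k\subseteq M_{k+1},\qquad GM_k\subseteq M_k,\qquad I_0M_k\subseteq M_{k-1}.\]
Thus $x_i$, $c_i$ and $h\in J$ induce operators $\bar x_i$, $\bar c_i$ and $\bar h$ of degrees $1$, $-1$ and $0$ on $\mathrm{gr}\,M=\bigoplus_kM_k/M_{k-1}$. We have $[x_i,x_j]\in L$, $[h,x_i]\in J\subseteq G$ and $[c_i,x_j]\in I$. It follows that
\[[\bar x_i,\bar x_j]=0,\qquad[\bar c_i,\bar c_j]=0,\qquad[\bar c_i,\bar x_j]=\delta_{ij},\qquad[\bar h,\bar x_i]=0.\]

Let $S(X)$ be the free supercommutative algebra on $X$. Applying the $\bar x_i$ to $M_0$ gives a map $S(X)\otimes M_0\to\mathrm{gr}\,M$. The $\bar c_i$ annihilate $M_0$, so they correspond under this map to the partial derivatives. Every non-zero element of $S(X)\otimes M_0$ can be differentiated to a non-zero element of $M_0$. Hence the map is injective. On its image $\bar h$ acts as $1\otimes h$.

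The algebra $D(E)\otimes\mathrm{End}\,M_0$ acts faithfully on $S(X)\otimes M_0$, and the operators $\bar x_i,\bar c_i,\bar h$ span the Lie superalgebra of $\cH(E)\otimes\cP_\varphi$. The value of a multilinear polynomial at these operators is induced by its value at the corresponding elements $x_i,c_i,h$ of $L$. So every weak identity of $(A,L)$ vanishes on them.
\hfill $\Box$
\medskip

For a symplectic superspace $E$, put $\kappa(E)=\dim E$ if $E$ is purely even, and $\kappa(E)=4(\dim E)^2$ otherwise. Then
\begin{equation}\label{super}
\kappa(E\oplus E')\ge\kappa(E)+\kappa(E').
\end{equation}

\begin{theorem}\label{extract}
Let $\cP=(A,L)$ be a pair such that $L^{(f+1)}=0$ and $L^{(f)}$ contains an even element $z$ which is not nilpotent. Put $\varepsilon=0$ if $1\in L$, and $\varepsilon=1$ otherwise. Then there is a symplectic superspace $E$ such that
\[\cH(E)\preceq\cP\qquad\mbox{and}\qquad f\le\kappa(E)+\varepsilon.\]
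\end{theorem}
\noindent {\bf Proof.}
If the dimensions of the spaces $E$ with $\cH(E)\preceq\cP$ are unbounded, there is nothing to prove. Assume that they are bounded. Call a space $E$ together with a pair $\cP_1=(A_1,L_1)$ \emph{admissible} if $L_1$ is solvable and
\[\cH(E)\otimes\cP_1\preceq\cP,\qquad 1\in L_1^{(f-\varepsilon-\kappa(E))}.\]
In this case $\cH(E)\preceq\cP$.

We first construct an admissible couple. Let $I=L^{(f)}$, with the scalars added if $1\in L$. Apply Lemma \ref{eigen} to $z$ and the algebra generated by $I$, and extend the scalars. We are then in the situation of (\ref{HG}). By Lemma \ref{contract} and our assumption, $H$ has finite codimension. Take a complement $X$ to $H$ and put $E=X\oplus X^*$.

Lemma \ref{codim} gives $L^{(\kappa(E))}\subseteq H$. Hence the ideal $L^{(\kappa(E)+\varepsilon)}$ lies in $G$, and therefore in $J$. It follows that $z\in J^{(f-\varepsilon-\kappa(E))}$. If the index is negative, this holds because $z\in I\subseteq J$. The element $z$ acts on $M_0$ as a non-zero scalar. So $E$ and $\cP_\varphi$ are admissible by Lemma \ref{contract}.

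Now choose an admissible couple $E,\cP_1$ with $\dim E$ maximal, and put $j=f-\varepsilon-\kappa(E)$. We suppose that $j\ge1$ and derive a contradiction.

We may assume that $L_1$ generates $A_1$. After factoring out a maximal graded ideal, $A_1$ is simple. Its supercenter is then a purely even field $Z$, since odd supercentral elements generate nilpotent ideals. Replace $L_1$ by $ZL_1$ and extend scalars from $Z$ to its algebraic closure. These operations preserve admissibility, by Lemma \ref{tensor}. So we may assume that $A_1$ is central simple over an algebraically closed field $K$.

It is enough to find $E'\ne0$ and a pair $\cP_2=(A_2,L_2)$ with $L_2$ solvable such that
\begin{equation}\label{next}
\cH(E')\otimes\cP_2\preceq\cP_1,\qquad1\in L_2^{(j-\kappa(E'))}.
\end{equation}
Indeed, $E\oplus E'$ and $\cP_2$ are then admissible by Lemma \ref{tensor} and (\ref{super}), contrary to the choice of $E$.

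\smallskip
\emph{Case 1: $L_1$ has an abelian ideal $I$ not contained in $K1$.} We may assume that $1\in I$. Since $A_1$ is central, $[L_1,I]\ne0$. Apply Lemma \ref{eigen} to the algebra generated by $I$, with $z=1$. Let $M$ be the resulting module and $v$ its generator. Extend the scalars, and define $I_0$, $H=G$ and $J$ for $L_1$ as above.

Suppose that $H=L_1$. Then $I_0$ is an ideal of $L_1$ which contains $[L_1,I]$. It annihilates $v$, and hence all of $M$. This contradicts the simplicity of $A_1$. So $H\ne L_1$.

As before, $H$ has finite codimension. Take a complement $X$ and put $E'=X\oplus X^*$. Lemma \ref{codim} gives $L_1^{(\kappa(E'))}\subseteq J$, and we also have $1\in I\subseteq J$. So (\ref{next}) holds for $\cP_2=\cP_\varphi$, by Lemma \ref{contract}.

\smallskip
\emph{Case 2: every abelian ideal of $L_1$ lies in $K1$.} Since $j\ge1$, we have $1\in[L_1,L_1]$, and so $L_1\ne K1$. Let $N$ be the inverse image of the last non-zero derived ideal of $L_1/K1$. Then $[N,N]\subseteq K1$. The center of $N$ is an abelian ideal of $L_1$, so it equals $K1$. Thus $N=K1\oplus E'$, where $E'\ne0$ and the bracket is a non-degenerate form on $E'$.

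Every finite dimensional non-degenerate subspace of $E'$ gives a Heisenberg subpair of $\cP_1$. Hence $E'$ is finite dimensional. If $E'$ were purely even, Lie's theorem would give an $L_1$-invariant line in $N/K1$. Its inverse image would be an abelian ideal larger than $K1$. So $E'$ is not purely even.

Let $L_2$ be the centralizer of $N$ in $L_1$, and let $A_2$ be the algebra it generates. We have $1\in L_2$ and
\[\dim L_1/L_2\le(\dim E'+1)^2\le\kappa(E').\]
Therefore $L_1^{(\kappa(E'))}\subseteq L_2$. Since $D(E')$ is central simple, $D(E')\otimes A_2$ embeds in $A_1$. This gives (\ref{next}) again.

\smallskip
Thus $j\le0$, which is the required inequality.
\hfill $\Box$

\section{Representations of solvable algebras.}

Let $\mathcal D_n^{\,s}$ be the algebra of $s\times s$ matrices of differential operators with coefficients in $F[t_1,\dots,t_n]$. The next lemma shows that weak identities detect the number of variables. Its first part is the weight argument used by Bergman for vector fields \cite{Berg}.

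\begin{lemma}\label{diff}
Let $\mathfrak g\subseteq\mathcal D_n^{\,s}$ be a Lie algebra of operators of bounded order. Then the pair $(\mathcal D_n^{\,s},\mathfrak g)$ satisfies some $\mathrm{st}_m$, and it has a weak identity which fails in $\cH_{n+1}$.
\end{lemma}
\noindent {\bf Proof.}
Consider the Capelli polynomial
\[c_N(a;b)=\sum_{\sigma\in S_N}(-1)^\sigma b_0a_{\sigma(1)}b_1\cdots a_{\sigma(N)}b_N.\]
For $k\ge1$ put $B(k)=s^2(k+1)^n(5k)^n$. We claim that $c_N$ vanishes on operators of order at most $k$ whenever $N>2B(k)$.

Translations preserve the order, so it is enough to show that the coefficients of every value vanish at the origin. We may take monomials $e_{ij}t^\alpha\partial^\beta$, $|\beta|\le k$, as arguments, with $a_1,\dots,a_N$ distinct. Give such a monomial the weight $|\alpha|-|\beta|\ge-k$. At most $B=B(k)$ of them have weight less than $4k$. So the total weight is at least
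\[4k(N-B)-kB-k(N+1)=k(3N-5B-1)>0.\]
The coefficients of an operator of positive weight vanish at the origin, and the claim follows. Putting all $b_i=1$, we obtain a standard identity.

Let $q\ge1$ bound the orders in $\mathfrak g$, and let $N>2B(4qj)$. Substitute for the arguments of $c_N$ any associative polynomials of degree at most $4j$. By the claim, the result is a weak identity of $(\mathcal D_n^{\,s},\mathfrak g)$.

Now take $r=n+1$. In the Weyl algebra of $\cH_r$ put
\[\theta=\sum_{i=1}^rt_i\partial_i,\qquad\pi=\prod_{i=1}^j\Bigl(1-\frac\theta i\Bigr),\qquad
u_{\alpha\beta}=\frac1{\beta!}\,t^\alpha\,\pi\,\partial^\beta\quad(|\alpha|,|\beta|\le j).\]
On the polynomials of degree at most $j$, the operator $\pi$ takes the constant term. So the $u_{\alpha\beta}$ preserve this space and act on it as a full system of matrix units of size $p=\binom{j+r}r$. Each $u_{\alpha\beta}$ has degree at most $4j$ in the $t_i,\partial_i$.

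The algebra of $p\times p$ matrices does not satisfy $c_{p^2}$. As functions of $j$, $p^2$ has degree $2n+2$ and $B(4qj)$ has degree $2n$. Hence for large $j$ we may take $N=p^2$, and one of the weak identities just constructed fails in $\cH_{n+1}$.
\hfill $\Box$

\begin{theorem}\label{reps}
Let $\Sigma$ be a set of multilinear polynomials over $F$, and let $k$ be given by one of the following conditions.
\begin{enumerate}
\item[(a)] $\Sigma$ contains a polynomial of degree $m\ge1$ which is not in $\mathcal N$, and $k=4m^2$.
\item[(b)] $\Sigma$ contains a standard polynomial, $\cH_n$ does not satisfy $\Sigma$, and $k=2n$.
\item[(c)] $\Sigma$ is the set of multilinear weak identities of a Lie algebra $\mathfrak g\subseteq\mathcal D_n^{\,s}$ of operators of bounded order, and $k=2n+1$.
\end{enumerate}
Then for every $d$ there is $c$ such that $(L^{(k)})^c=0$ in every pair $(A,L)$ which satisfies $\Sigma$ and has $L^{(d)}=0$.
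\end{theorem}
\noindent {\bf Proof.}
Let $(A,L)$ satisfy $\Sigma$. Suppose that $L^{(f+1)}=0$ and that $L^{(f)}$ contains an even element which is not nilpotent. By Lemma \ref{nil} it is enough to prove that $f<k$.

In cases (a) and (b), take $E$ from Theorem \ref{extract}. In case (a), Lemma \ref{heis} gives $\dim E\le m-1$. So $f\le4(m-1)^2+1<4m^2$. In case (b), $E$ is purely even by Lemma \ref{heis}. Also $\dim E\le2n-2$, since otherwise $\cH_n$ is a subpair of $\cH(E)$. Hence $f\le2n-1$.

In case (c), Lemma \ref{tensor} with $\cP_0=(F,F)$ gives
\[(A,L+K1)\preceq(\mathcal D_n^{\,s},\mathfrak g+F1).\]
Apply Theorem \ref{extract} to the pair on the left, for which $\varepsilon=0$. Lemma \ref{diff} applies to $\mathfrak g+F1$. Together with Lemma \ref{heis}, it shows that $E$ is purely even and $\dim E\le2n$. So $f\le2n$.
\hfill $\Box$
\medskip

The bound in (c) depends neither on the size of the matrices nor on the order of the operators. For $n=0$ it is the bound in Lie's theorem. The next example shows that it is exact.

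\begin{example}\label{triang}
{\rm Let $n\ge1$. For $1\le i\le n+1$ put
\[T_i=\bigoplus_{j=i}^n\bigl(F[t_1,\dots,t_{j-1}]\,\partial_j+F[t_1,\dots,t_{j-1}]\,t_j\partial_j\bigr)\subseteq W_n.\]
These are ideals of $T=T_1$, and the quotients $T_i/T_{i+1}$ are metabelian. So $T$ is solvable. We have $[\partial_i,t_i\partial_i]=\partial_i$ and $[\partial_i,T_{i+1}]=T_{i+1}$. Hence $T_i^{(1)}\supseteq F\partial_i+T_{i+1}$ and $T_i^{(2)}\supseteq T_{i+1}$. It follows that $\partial_n\in T^{(2n-1)}$.

The first order operators $\mathfrak g=T+F[t_1,\dots,t_n]$ form a solvable Lie algebra. Since $\partial_n$ is surjective on polynomials, $\mathfrak g^{(2n)}$ contains the identity operator. Thus $2n+1$ cannot be replaced by $2n$ in (c).}
\end{example}

\section{Varieties of Lie algebras.}

For a variety $\mathfrak V$ of Lie algebras, let $\Sigma(\mathfrak V)$ be the set of multilinear associative polynomials $w$ such that $w(\ad x_1,\dots,\ad x_m)\,x_0=0$ holds in $\mathfrak V$. The adjoint representation of every $L\in\mathfrak V$ satisfies $\Sigma(\mathfrak V)$. So if Theorem \ref{reps} applies to $\Sigma(\mathfrak V)$, then $L^{(k)}$ is nilpotent for every solvable $L\in\mathfrak V$. In all three theorems below, the nilpotency class is bounded in terms of the variety and the derived length of $L$.

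\begin{theorem}\label{general}
Let $\mathfrak V$ be a variety of Lie algebras over a field of characteristic zero which does not contain $\AN$. Let $m$ be the degree of an identity of $\mathfrak V$ which fails in $\AN$. Then $L^{(4m^2)}$ is nilpotent for every solvable $L\in\mathfrak V$.
\end{theorem}
\noindent {\bf Proof.}
We may assume that the identity $g=0$ is multilinear and $m\ge2$. Write $g=\sum_iw_ix_i$ in the free associative algebra. For each $i$ we then have $g=w_i(\ad x)\,x_i$, so $w_i\in\Sigma(\mathfrak V)$.

We use the Magnus--Shmel'kin embedding \cite{Shm} in the following form. For an ideal $R$ of the free Lie algebra, a Lie element $\sum_iw_ix_i$ lies in $[R,R]$ if and only if all $w_i$ lie in the associative ideal generated by $R$. Let $R$ be the third term of the lower central series. Then $[R,R]$ is the ideal of identities of $\AN$, and the associative ideal is $\mathcal N$. So some $w_i$ is not in $\mathcal N$, and Theorem \ref{reps}(a) applies.
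\hfill $\Box$

\begin{theorem}\label{standard}
Let $L$ be a solvable Lie algebra over a field of characteristic zero which satisfies the standard Lie identity of degree $2n+3$,
\begin{equation}\label{st}
\mathrm{st}_{2n+2}(\ad x_1,\dots,\ad x_{2n+2})\,y=0.
\end{equation}
Then $L^{(2n)}$ is nilpotent.
\end{theorem}
\noindent {\bf Proof.}
Let $\mathfrak V$ be the variety defined by (\ref{st}). Then $\mathrm{st}_{2n+2}\in\Sigma(\mathfrak V)$. Rewrite the left side of (\ref{st}) as $w(\ad x_1,\dots,\ad x_{2n+1},\ad y)\,x_{2n+2}$. Then $w\in\Sigma(\mathfrak V)$ as well. By Theorem \ref{reps}(b), it remains to show that $w$ fails in $\cH_n$.

Let $\mathfrak h$ be the Lie algebra of $\cH_n$, and denote its identity operator by $e$. Form the split extension of $\mathfrak h$ by the module $F[t_1,\dots,t_n]$. In (\ref{st}), substitute $\partial_1,t_1,\dots,\partial_n,t_n,e$ for $x_1,\dots,x_{2n+1}$. Substitute a non-zero vector $v$ of the module for $x_{2n+2}$, and $e$ for $y$.

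Since $e$ is central in $\mathfrak h$, only the terms in which $\ad v$ is applied first survive. We have $[v,e]=-v$, so the value is
\[-\,\mathrm{st}_{2n+1}(\partial_1,t_1,\dots,\partial_n,t_n,e)\,v=-\,\mathrm{st}_{2n}(\partial_1,t_1,\dots,\partial_n,t_n)\,v=-n!\,v\ne0.\]
This is a value of $w$ in $\cH_n$ applied to $v$.
\hfill $\Box$

\begin{theorem}\label{witt}
Let the base field have characteristic zero, and let $n\ge1$. Then $L^{(2n+1)}$ is nilpotent for every solvable $L\in\mathrm{var}(W_n)$. There is a solvable $L\in\mathrm{var}(W_n)$ for which $L^{(2n-1)}$ is not nilpotent.
\end{theorem}
\noindent {\bf Proof.}
The adjoint representation realizes $W_n$ by $n\times n$ matrix differential operators of order one. So the first assertion follows from Theorem \ref{reps}(c).

For the second, take $T$ from Example \ref{triang} and put $L=T+\xi W_n\subseteq W_n\otimes F[\xi]/(\xi^2)$. This algebra is solvable and lies in $\mathrm{var}(W_n)$. We have $\partial_n\in T^{(2n-1)}$ and $[\partial_n,W_n]=W_n$. Hence $L^{(2n-1)}$ contains both $\partial_n$ and $\xi W_n$, and it is not nilpotent.
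\hfill $\Box$
\medskip

The hypothesis of Theorem \ref{general} cannot be weakened to the existence of an arbitrary non-trivial identity.

\begin{example}\label{sl2}
{\rm Given $k$, let $N=sl_2\otimes\bigl(tF[t]/t^{2^k+1}F[t]\bigr)$. Let $L$ be the split extension of $N$ by its universal enveloping algebra $U(N)$, regarded as a left module. Then $L$ is solvable. For every $k$ it lies in the proper variety of extensions of abelian algebras by algebras from $\mathrm{var}(sl_2)$.

Take $0\ne u\in N^{(k)}$. The ideal $L^{(k)}$ contains $u\in N$ and the vector $u^k$ of the module. Since $U(N)$ has no zero divisors, no power of $\ad u$ annihilates this vector. So $L^{(k)}$ is not nilpotent.}
\end{example}

For $n=1$, the least $k$ in Theorem \ref{witt} equals $2$, because $W_1$ satisfies the standard identity of degree five. For $n\ge2$, Theorem \ref{reps}(b) would give the value $2n$ if the following statement holds.

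\begin{conjecture}
The adjoint representation of $W_n$ has a weak identity which fails in $\cH_n$.
\end{conjecture}

The algebras of Example \ref{sl2} are extensions of a nilpotent algebra by a nilpotent algebra. So a weaker form of Theorem \ref{general} may hold for every identity.

\begin{conjecture}
For every proper variety $\mathfrak V$ of Lie algebras over a field of characteristic zero there is $h$ such that every solvable algebra in $\mathfrak V$ has a series of ideals of length at most $h$ with nilpotent quotients.
\end{conjecture}

\end{document}
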